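\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Nn}[Tm]{Notation}

\def\BC{{\mathbb C}}
\def\BN{{\mathbb N}}
\def\BQ{{\mathbb Q}}
\def\BR{{\mathbb R}}
\def\BT{{\mathbb T}}
\def\BZ{{\mathbb Z}}
\def\cle{{\mathcal E}}
\def\clp{{\mathcal P}}
\def\clr{{\mathcal R}}
\def\clt{{\mathcal T}}
\def\clw{{\mathcal W}}
\def\al{\alpha}
\def\be{\beta}
\def\G{\Gamma}
\def\la{\lambda}
\def\Om{\Omega}
\def\wh{\widehat}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\title{Undecidability of the invertibility problem for sequences of
Toeplitz-block Toeplitz matrices and for the corresponding
Wiener--Hopf operators}
\author{Claude}
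\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one dimension, a winding number decides whether a Toeplitz operator
is invertible and whether its truncations are stable. We show that in
two dimensions there is no criterion which an algorithm could check,
even for scalar rational symbols without zeros and poles on the torus.
It is undecidable whether the quarter-plane operator is invertible,
and also whether at least one of its square Toeplitz-block Toeplitz
truncations is invertible. The first problem is undecidable already
within a fixed two-parameter family of symbols.
\end{abstract}

\section{Introduction}\label{Intro}

A continuous function $a(x,y)$ on the torus $\BT^2=\{|x|=|y|=1\}$ with
the Fourier series $\sum a_{ij}x^iy^j$ generates a sequence of
Toeplitz-block Toeplitz (TBT) matrices of the orders $n^2$:
\begin{equation}\label{I1}
T_n(a)=\{\clt_{i-k}\}_{i,k=0}^{n-1},\qquad
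\clt_r=\{a_{r,\,j-\ell}\}_{j,\ell=0}^{n-1}.
\end{equation}
For $n=\infty$, formula \eqref{I1} defines a bounded operator
$T(a)=T_\infty(a)$ in $\ell^2(\BZ_+^2)$. This is the quarter-plane
Toeplitz (or discrete Wiener--Hopf) operator with the \emph{symbol} $a$.
The sequence $\{T_n(a)\}$ is called \emph{stable} if its terms are
invertible for all large $n$ and their inverses are uniformly bounded.

The 1-D inversion theory consists of two parts. One of them describes
the inverse when it exists, as the Gohberg--Semencul formula \cite{GoS}
does. The other one says when the inverse exists. Namely, a Toeplitz
operator with a continuous scalar symbol is invertible if and only if
the symbol has no zeros and its winding number vanishes, and the same
condition is equivalent to stability. These results go back to
M.G.~Krein, I.C.~Gohberg and G.~Baxter \cite{Bax,GoF,Kre}. For a
rational symbol, the condition is checked by counting the roots of two
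polynomials in the unit disk.

A 2-D version of the first part was given by A.L.~Sakhnovich
\cite{SaA}, who described the structure of the inverse of a TBT-matrix
and the minimal data which determine it (see also \cite{KMS,RoSa}).
In that description, invertibility is a hypothesis. The present paper
is devoted to the second part.

Much is known about it. The operator $T(a)$ is Fredholm if and only if
$a$ has no zeros and both of its winding numbers vanish, and then the
index is zero \cite{DH,Sim,Str}. However, R.G.~Douglas and R.~Howe
\cite{DH} found that a Fredholm operator $T(a)$ need not be invertible.
A.V.~Kozak \cite{Koz} proved that $\{T_n(a)\}$ is stable if and only if
the four operators with the symbols $a(x^{\pm1},y^{\pm1})$ are
invertible. Thus, stability is reduced to the same problem.
Invertibility itself has been analysed for special classes of symbols,
for instance, in \cite{Mal,Osh}; see \cite[Ch.~8]{BoeS} for an account
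of the subject. To our knowledge, the question of an effective
criterion has remained open since these works, even for rational symbols.

We prove that such a criterion does not exist. Call a symbol
\emph{admissible} if it is given as a quotient of two Laurent
polynomials with coefficients in $\BQ$ and without zeros on $\BT^2$.
Consider three questions about an admissible symbol $a$.
\begin{itemize}
\item[(Q1)] Is the operator $T(a)$ invertible?
\item[(Q2)] Is the sequence $\{T_n(a)\}$ stable?
\item[(Q3)] Is $T_n(a)$ invertible for at least one finite $n\ge1$?
\end{itemize}
Our main Theorem \ref{TmMain} assigns an admissible symbol to each
computation. If the computation halts, all three answers are positive,
and otherwise all three are negative. In particular, each of the
questions is undecidable. According to Theorem \ref{TmFix}, (Q1) and
(Q2) remain undecidable for symbols of a fixed degree, in which only two
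rational parameters are varied. The negative answer extends to the
Wiener--Hopf integral equations on a quadrant (Corollary \ref{CyWH}).

The symbols are written down explicitly. Take a directed graph with the
vertices $1,2,\ldots$ and the weights $w_{ij}$, $|w_{ij}|\le1$, on its
edges $i\to j$. Fix a rational number $0<\delta<1/10$ and put
\begin{align}\label{I2}
&g(\xi,\zeta)=\sum_{i,j\ge1}w_{ij}\xi^i\zeta^j,\qquad
c(x,y)=\Big(1-\frac{2x}{3y}\Big)\Big(2-\frac{3y}{2x}\Big)^{-2},\\
\label{I3}
&\frac1{a(x,y)}=\frac1{c(x,y)}
+\delta\,\frac{3y}{2x}\;g\Big(\frac1{2x},\frac y2\Big).
\end{align}
In Section \ref{Gr} we show that, for positive weights, $T(a)$ is
invertible exactly when the vertex $1$ lies on a closed path. After a
small modification of the graph, the same property governs all the
finite matrices $T_n(a)$. In Section \ref{Un} this is applied to the
graphs of register machines, for which $g$ is rational. The Appendix
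contains the necessary facts on stability and on lower bounds.

Several ingredients come from earlier work. The symbol $c$ depends only
on $x/y$, as in the counterexample of \cite{DH}. The proof of
Proposition \ref{PnRed} is a coupling argument in the spirit of
\cite{BGK}. The coding of a machine by a map which is affine on residue
classes is due to M.~Minsky and J.H.~Conway \cite{Con,Min}. Machines
have been embedded into random walks in orthants \cite{Gam} and into
translation-invariant quantum spin systems \cite{CPW}. Those models
allow one to choose the rules on the faces or to use internal states.
A scalar Toeplitz operator offers neither possibility, and formula
\eqref{I3} shows how to do without them.

Our scalar symbols have nontrivial denominators. Question (Q1) is also
shown to be undecidable for triangular $2\times2$ Laurent polynomials
(Corollary \ref{CyPol}). The case of scalar Laurent polynomials is not
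settled here.

\begin{Nn}\label{Nn1}
We write $\clw$ for the Wiener algebra of the series
$f=\sum f_{ij}x^iy^j$ with $\|f\|_{\clw}=\sum|f_{ij}|<\infty$. Its
subalgebra $\clw_{+-}$ consists of the series supported in $i\ge0$,
$j\le0$, and $\clw_{-+}$, $\clw_{++}$, $\clw_{--}$ are defined
accordingly. For $1\le n\le\infty$, the closed span in $L^2(\BT^2)$ of
the monomials $x^iy^j$ $(0\le i,j<n)$ is denoted by $\clp_n$, and $P_n$
is the orthogonal projection onto $\clp_n$. Thus, $T_n(a)u=P_n(au)$ for
$u\in\clp_n$. We agree that $\infty+1=\infty$.
\end{Nn}

Throughout, $\BN=\{1,2,\ldots\}$ and $\BZ_+=\BN\cup\{0\}$. The
imaginary unit is $\I$, and $I$ is an identity operator. Norms without
a subscript are Hilbert space norms or the corresponding operator norms.
The range of an operator is denoted by $\ran$, and the cokernel is the
quotient of the target space by the range. Paths in graphs are directed
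and have positive length.

\section{Representation of graphs by TBT-matrices}\label{Gr}

\paragraph{1.}
It is convenient to use the variables
\begin{equation}\label{G1}
X=x^{-1},\qquad Y=\tfrac32\,y .
\end{equation}
We start with the symbols
\begin{equation}\label{G2}
a=\frac pd,\qquad p=1-\frac xY,\qquad
d=\sum_{i,j\ge0}d_{ij}X^iY^j,\qquad d^{\pm1}\in\clw_{-+}.
\end{equation}
Since $\|x/Y\|_{\clw}=2/3$, we have $p^{\pm1}\in\clw_{+-}$.

Let $\{e_\nu\}_{\nu=0}^{2n}$ be the standard basis of $\BC^{2n+1}$ (of
$\ell^2(\BZ_+)$ if $n=\infty$). Define a matrix $G_n$ by
\begin{equation}\label{G3}
G_ne_\nu=\sum_{i=0}^{\al_\nu}\sum_{j=0}^{\be_\nu}d_{ij}\,e_{\nu-i+j},
\qquad \al_\nu=\min(\nu,n),\quad \be_\nu=\min(n,2n-\nu).
\end{equation}
For $n=\infty$ this means that $\al_\nu=\nu$ and $\be_\nu=\infty$.

\begin{Pn}\label{PnRed}
Let $a$ have the form \eqref{G2} and let $1\le n\le\infty$. Then $G_n$
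is bounded, and the kernel and the cokernel of $T_n(a)$ are isomorphic
to those of $G_n$.
\end{Pn}

\begin{proof}
A monomial which is carried out of $\clp_{n+1}$ by multiplications by
$X$ and $Y$ cannot be brought back by further such multiplications.
Hence, the map $f\mapsto T_{n+1}(f)$ is multiplicative on $\clw_{-+}$.
In particular, $D:=T_{n+1}(d)$ is invertible and
$D^{-1}=T_{n+1}(d^{-1})$. Introduce the operators
\[
V:\clp_n\to\clp_{n+1},\ \ Vu=(Y-x)u;\qquad
S:\clp_{n+1}\to\clp_n,\ \ Sf=P_n(Y^{-1}f).
\]
The operator $V$ is injective and $S$ is surjective. The inclusion
$Y\clp_n\subset\clp_{n+1}$ gives $P_nY^{-1}=P_nY^{-1}P_{n+1}$. Since
$a=Y^{-1}d^{-1}(Y-x)$, it follows that
\begin{equation}\label{G4}
T_n(a)=SD^{-1}V .
\end{equation}

Identify $e_\nu$ with the power $x^\nu$ of one variable, and set
\[
Je_\nu=x^{\al_\nu}Y^{\nu-\al_\nu},\qquad
Rf=f\big|_{Y=x}\quad(f\in\clp_{n+1}).
\]
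The kernel of $S$ is spanned by the monomials $x^iY^j\in\clp_{n+1}$
with $j=0$ or $i=n$. Thus, $J$ is injective and $\ran J=\ker S$.

The operator $R$ maps $\clp_{n+1}$ onto the space in which $G_n$ acts,
and $\ker R=\ran V$. For finite $n$, the last equality is the factor
theorem for polynomials. For $n=\infty$, write $f=\sum f_j(x)y^j$. Then
$Rf=\sum(2x/3)^jf_j(x)$, so that $R$ is bounded, and $RV=0$. The
inclusion $\ker R\subset\ran V$ follows from the identity
\[
f-Rf=\Big(y-\frac{2x}3\Big)\sum_{k\ge0}\Big(\frac{2x}3\Big)^k\,
T(y^{-1})^{k+1}f ,
\]
which is checked on monomials and in which the series converges in
$\clp_\infty$.

The monomial $X^iY^jJe_\nu$ belongs to $\clp_{n+1}$ exactly when
$i\le\al_\nu$ and $j\le\be_\nu$. In this case $R$ sends it to
$e_{\nu-i+j}$. Therefore,
\begin{equation}\label{G5}
G_n=RDJ .
\end{equation}
By \eqref{G4} and \eqref{G5}, the kernels of $T_n(a)$ and $G_n$ are
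both isomorphic to $\ran V\cap D\ker S$, and their cokernels are both
isomorphic to the quotient of $\clp_{n+1}$ by $\ran V+D\ker S$.
\end{proof}

\paragraph{2.}
The generating function of the entries of $G_\infty$ is $d/(1-XY)$.
Hence, these entries can be perturbed independently of each other by
adding to $d$ a multiple of $1-XY$. This is what formula \eqref{I3}
does. Indeed, \eqref{I3} is equivalent to $a=p/d$, where
\begin{align}\label{G6}
&d=(2-XY)^2-(1-XY)\sum_{i,j\ge1}k_{ij}X^iY^j,\\
\label{G7}
&k_{ij}=\delta\,2^{-i}3^{-j}w_{ij}.
\end{align}
Here $w_{ij}=0$ if the edge $i\to j$ is absent. We have
\[
\|(2-XY)^{-2}\|_{\clw}=4,\qquad \|1-XY\|_{\clw}=\frac52,\qquad
\Big\|\sum k_{ij}X^iY^j\Big\|_{\clw}\le\delta .
\]
Since $10\delta<1$, the Neumann series shows that
$d^{\pm1}\in\clw_{-+}$. So $a$ belongs to $\clw$ and has the form
\eqref{G2}. We call it the \emph{symbol of the graph}.

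Substitute \eqref{G6} into \eqref{G3}. The monomials $X^iY^j$ and
$X^{i+1}Y^{j+1}$ contribute to the same basis vector with opposite
signs. Their contributions cancel unless the first monomial is in the
range of summation and the second is not. Thus,
\begin{equation}\label{G8}
G_ne_\nu=\gamma_\nu e_\nu-
\sum_{\min(\al_\nu-i,\;\be_\nu-j)=0}k_{ij}\,e_{\nu-i+j},
\end{equation}
where $\gamma_\nu$ is a partial sum of the coefficients $4,-4,1$ of
$(2-XY)^2$:
\begin{equation}\label{G9}
\gamma_\nu=
\begin{cases}
4&\text{if }\min(\al_\nu,\be_\nu)=0,\\
0&\text{if }\min(\al_\nu,\be_\nu)=1,\\
1&\text{if }\min(\al_\nu,\be_\nu)\ge2.
\end{cases}
\end{equation}
Note that $\gamma_1=0$ for every $n\ge1$.

Introduce the number
\begin{equation}\label{G10}
\rho=\sum\ \prod_{s=0}^{t-1}\delta\,6^{-v_s}\,w_{v_sv_{s+1}} .
\end{equation}
The sum is taken over all the closed paths
$1=v_0\to v_1\to\ldots\to v_t=1$ with $v_s\ne1$ for $0<s<t$. The
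product in \eqref{G10} equals $\prod k_{v_sv_{s+1}}$, and the sum
converges absolutely because $\sum|k_{ij}|<1$.

\begin{Pn}\label{PnGraph}
Let $a$ be the symbol of a graph with weights $|w_{ij}|\le1$. Then
$T(a)$ is a Fredholm operator of index zero, and the following
conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\rho\ne0$;
\item[\rm(ii)] $T(a)$ is invertible;
\item[\rm(iii)] the sequence $\{T_n(a)\}$ is stable.
\end{itemize}
If the weights of all the edges are positive, these conditions hold if
and only if the vertex $1$ lies on a closed path.
\end{Pn}

\begin{proof}
Define $K$ in $\ell^2(\BN)$ by $Ke_i=\sum_jk_{ij}e_j$. Then $\|K\|<1$.
Split $K$ into four blocks by separating $e_1$ from the other basis
vectors. For $n=\infty$, the sum in \eqref{G8} is taken over $i=\nu$,
and so
\[
G_\infty=\diag\left\{4,\
\begin{bmatrix}-K_{11}&-K_{12}\\-K_{21}&I-K_{22}\end{bmatrix}\right\}.
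\]
The block $I-K_{22}$ is invertible, and its Schur complement in the
second diagonal block of $G_\infty$ is the number
\[
-K_{11}-\sum_{t\ge0}K_{12}K_{22}^{\,t}K_{21}=-\rho .
\]
Hence, $G_\infty$ is Fredholm of index zero, and it is invertible
exactly when $\rho\ne0$. Proposition \ref{PnRed} transfers both
statements to $T(a)$.

The matrices $T_n(a)P_n$ converge strongly to $T(a)$. Therefore, (iii)
implies that $T(a)$ is bounded below. Since the index is zero, (ii)
follows.

Conversely, let (ii) hold. By Lemma \ref{LaStab}, it suffices to show
that the compressions of the multiplication by $a$ to all four quadrants
of $\BZ^2$ are invertible. For the quadrant $i,j\le0$, the matrix of
the compression is the transpose of the matrix of $T(a)$. Consider the
subspace which corresponds to the quadrant $i\ge0$, $j\le0$. It is
invariant under $p^{\pm1}$, and its orthogonal complement is invariant
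under $d^{\pm1}$. So the compression of $a=d^{-1}p$ is the product of
the compressions of $d^{-1}$ and $p$, and both factors are invertible.
For the quadrant $i\le0$, $j\ge0$, the roles of $p$ and $d^{-1}$ are
interchanged.

The last statement of the proposition is clear from \eqref{G10}.
\end{proof}

\begin{Rk}\label{RkCol}
Take the edges $2\tau\to\tau$ and $2\tau+1\to3\tau+2$ $(\tau\ge1)$,
together with one edge $1\to N$, all of weight $1$. Then
\[
g(\xi,\zeta)=\xi\zeta^N+\frac{\xi^2\zeta}{1-\xi^2\zeta}
+\frac{\xi^3\zeta^5}{1-\xi^2\zeta^3}.
\]
The operator with the symbol \eqref{I3} is invertible if and only if
the $3x+1$ iteration started at $N$ reaches $1$. Thus, the Collatz
conjecture is equivalent to the invertibility of these operators for
all $N$.
\end{Rk}

\paragraph{3.}
For finite $n$, the sum in \eqref{G8} contains additional terms, which
come from the far sides of the square. They may create closed paths
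which are absent from the graph. The following modification prevents
this for all $n$ at once.

Given a directed graph $\G$ on $\BN$, let $\wh\G$ be the graph on $\BN$
with the edges
\begin{align}\label{G11}
&3v-1\to3v,\qquad 3v\to3v-2&&\text{for all }v\in\BN,\\
\label{G12}
&3v-2\to3v'-1&&\text{for all the edges }v\to v'\text{ of }\G .
\end{align}
All these edges have weight $1$. A path from $3v-2$ passes successively
through $3v'-1$, $3v'$ and $3v'-2$, where $v\to v'$ is an edge of $\G$.
Hence, the vertex $1$ lies on a closed path of $\wh\G$ if and only if
it lies on a closed path of $\G$.

\begin{Tm}\label{TmGraph}
Let $\G$ be an arbitrary directed graph on $\BN$, and let $a$ be the
symbol of $\wh\G$.

If the vertex $1$ lies on a closed path of $\G$, then $T(a)$ is
invertible and $\{T_n(a)\}$ is stable. Otherwise, $T(a)$ is not
invertible and $\det T_n(a)=0$ for every $n\in\BN$.
\end{Tm}

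\begin{proof}
In view of Proposition \ref{PnGraph}, only the equality
$\det T_n(a)=0$ has to be proved. Let $\clr$ be the set of the
endpoints of the paths of $\wh\G$ which start at $1$. By assumption,
$1\notin\clr$. Fix $n\in\BN$.

Step 1. For each term of the sum in \eqref{G8} with $k_{ij}\ne0$, draw
an \emph{arrow} from $\nu$ to $\nu'=\nu-i+j$. Thus, each arrow joins
two of the indices $0,\ldots,2n$ and is produced by an edge $i\to j$ of
$\wh\G$. For $\nu\le n$ we have $\al_\nu=\nu$ and $\be_\nu=n$. For
$\nu>n$ we have $\al_\nu=n$ and $\be_\nu=2n-\nu$. Consequently, there
are four kinds of arrows:
\begin{itemize}
\item[(a)] $\nu\le n$, $\ i=\nu$, $\ j\le n$; here $\nu'=j\le n$, and
the arrow is an edge of $\wh\G$;
\item[(b)] $\nu\le n$, $\ i<\nu$, $\ j=n$; here $\nu'>n$;
\item[(c)] $\nu>n$, $\ i<n$, $\ j=2n-\nu$; here $\nu'=2n-i>n$;
\item[(d)] $\nu>n$, $\ i=n$, $\ j\le2n-\nu$; here $j<\nu'\le n$.
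\end{itemize}

Step 2. Consider a chain of arrows from an index $\nu\le n$ to an index
$\nu'\le n$, with at least one intermediate index and with all the
intermediate indices greater than $n$. Its first arrow is of the kind
(b) and its last arrow is of the kind (d). Hence, $\wh\G$ has edges
\begin{equation}\label{G13}
i\to n\ \text{ with }\ i<\nu\le n,\qquad
n\to j\ \text{ with }\ j<\nu'\le n .
\end{equation}
So the vertex $n$ is entered from a smaller vertex and is left for a
smaller vertex. This excludes $n=3v-1$, whose only outgoing edge leads
to $3v$. It also excludes $n=3v-2$, whose only incoming edge comes from
$3v$. Therefore $n=3v$, $i=n-1$ and $j=n-2$, and \eqref{G13} yields
\[
\nu=n,\qquad \nu'\in\{n-1,n\}.
\]
Suppose in addition that $\nu\in\clr\cup\{1\}$. Since $n\ge3$, we get
$n\in\clr$. The only edge into $n$ comes from $n-1\ne1$, and so
$n-1\in\clr$ as well. Thus, $\nu'\in\clr$.

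Step 3. A chain of arrows from $1$ to an index not exceeding $n$ splits
into arrows of the kind (a) and chains considered in Step 2. Each of
these pieces leads from $\clr\cup\{1\}$ into $\clr$. Since
$1\notin\clr$, no closed chain of arrows passes through $1$.

In particular, there is no arrow from $1$ to $1$. Together with
$\gamma_1=0$, this shows that the diagonal entry of $G_n$ with the
index $1$ vanishes. Now expand $\det G_n$ as a sum over permutations.
The permutations which fix $1$ give zero terms. For any other
permutation, a nonzero term would turn the cycle containing $1$ into a
closed chain of arrows. Hence $\det G_n=0$, and $\det T_n(a)=0$ by
Proposition \ref{PnRed}.
\end{proof}

\section{The undecidability of the invertibility problem}\label{Un}

\paragraph{1.}
We now look for graphs with rational symbols. A \emph{progression} of
edges is a set of the form
\begin{equation}\label{U1}
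\{\,i+\tau i'\to j+\tau j':\ \tau\in\BZ_+\},\qquad
i,j,i'\in\BN,\quad j'\in\BZ_+ .
\end{equation}
Call a weighted graph \emph{regular} if its edges are divided into
finitely many single edges and progressions, and the weight on each of
these parts is a rational constant of modulus at most $1$. By
\eqref{G11} and \eqref{G12}, the graph $\wh\G$ is regular whenever $\G$
is.

\begin{La}\label{LaRat}
The symbol of a regular graph is admissible and can be computed from
the list of the parts and their weights. It has the form
\begin{equation}\label{U2}
a=pq/h,
\end{equation}
where $q$ and $h$ are polynomials in $X,Y$ over $\BQ$, and both are
invertible in $\clw_{-+}$.
\end{La}

\begin{proof}
A progression \eqref{U1} of weight $w$ contributes to $g$ the term
$w\xi^i\zeta^j/(1-\xi^{i'}\zeta^{j'})$, and a single edge contributes a
monomial. Let $q$ be the product of the factors
$1-(X/2)^{i'}(Y/3)^{j'}$ over all the progressions. These factors are
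invertible in $\clw_{-+}$, because
$\|X/2\|_{\clw}=\|Y/3\|_{\clw}=1/2$. By \eqref{G6}, the product $h=qd$
is a polynomial. It is invertible in $\clw_{-+}$ together with $q$ and
$d$. Invertible elements of $\clw$ have no zeros on $\BT^2$.
\end{proof}

A \emph{register machine} has finitely many registers, which contain
numbers from $\BZ_+$, and instructions numbered $1,\ldots,L$. An
instruction of the first type adds $1$ to a register and names the next
instruction. An instruction of the second type tests whether a register
is positive, subtracts $1$ from it if so, and names the next instruction
for each of the two outcomes. An instruction of the third type halts.
A run begins with the instruction $1$.

We use the classical universality of these machines
\cite[Chs.~11 and 14]{Min}: they compute all the partial recursive
functions. In particular, for every recursively enumerable set
$\cle\subset\BN$ there is a machine which, started with $N$ in the
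first register and zeros in the others, halts if and only if
$N\in\cle$. Some such sets $\cle$ are undecidable.

Let $\varkappa_1=2,\varkappa_2=3,\ldots$ be distinct primes, one for
each register, and let $M$ be their product. The contents
$r_1,r_2,\ldots$ of the registers are encoded by
$m=\prod\varkappa_k^{r_k}$. An instruction multiplies $m$ by some
$\varkappa_k$, or divides $m$ by $\varkappa_k$ when this is possible.
These rules make sense for all $m\in\BN$. To the configuration with the
instruction $s$ and the code $m$ we assign the number
\begin{equation}\label{U3}
z=Lm+s\ge2 .
\end{equation}
Write $m=M\tau+r$, where $1\le r\le M$. For a nonhalting instruction
$s$, the next instruction $s'$ and the factor
$\theta\in\{\varkappa_k,\,\varkappa_k^{-1},\,1\}$ applied to $m$ depend
only on $s$ and $r$. Both $\theta r$ and $\theta M$ are positive
integers. Hence, the steps $z\to z'$ of the machine form finitely many
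disjoint progressions:
\begin{equation}\label{U4}
(Lr+s)+\tau LM\ \to\ (L\theta r+s')+\tau L\theta M\qquad(\tau\in\BZ_+).
\end{equation}

\begin{Tm}\label{TmMain}
Let $\cle\subset\BN$ be recursively enumerable. There is an algorithm
which constructs, for each $N\in\BN$, an admissible scalar symbol $a_N$
such that $T(a_N)$ is a Fredholm operator of index zero and the
following alternative holds.
\begin{itemize}
\item[\rm(i)] If $N\in\cle$, then $T(a_N)$ is invertible and the
sequence of the TBT-matrices $T_n(a_N)$ is stable.
\item[\rm(ii)] If $N\notin\cle$, then $T(a_N)$ has a nontrivial kernel
and all the TBT-matrices $T_n(a_N)$, $n\in\BN$, are singular.
\end{itemize}
Consequently, each of the questions {\rm(Q1)--(Q3)} is undecidable.
This remains true for the admissible symbols from any prescribed
neighbourhood in $\clw$ of the symbol $c$ given by \eqref{I2}.
\end{Tm}

\begin{proof}
Take a machine which halts exactly on the inputs from $\cle$. Let
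$\G_N$ be the graph whose edges, all of weight $1$, are the steps
\eqref{U4}, the edges
\[
Lm+s\to1\qquad(m\in\BN,\ \ s\text{ a halting instruction}),
\]
and one more edge $1\to L\,2^N+1$. The graph $\G_N$ is regular. Each of
its vertices has at most one outgoing edge, and the path which starts at
$1$ follows the run of the machine on the input $N$. This path returns
to $1$ if and only if $N\in\cle$.

Let $a_N$ be the symbol of $\wh\G_N$. By Lemma \ref{LaRat}, it is
admissible and is computable from $N$. Proposition \ref{PnGraph} gives
the Fredholm property, and Theorem \ref{TmGraph} gives (i) and (ii).
An algorithm for any of the questions (Q1)--(Q3) would therefore decide
$\cle$, and we may choose an undecidable $\cle$.

Finally, \eqref{I3} implies that $\|1/a_N-1/c\|_{\clw}\le3\delta/2$.
So $a_N$ tends to $c$ in $\clw$, uniformly in $N$, as $\delta\to0$.
\end{proof}

\begin{Rk}\label{RkRE}
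The operator $T(a)$ is invertible if and only if $T(a)$ and
$T(a)^*=T(\overline a)$ are bounded below. By Lemma \ref{LaComp}, the
set of the admissible symbols with this property is recursively
enumerable. Theorem \ref{TmMain} reduces every recursively enumerable
set to it. Thus, {\rm(Q1)} is equivalent to the halting problem.
\end{Rk}

\paragraph{2.}
The degrees of the symbols $a_N$ grow with $N$, and one might hope for
a separate criterion in each degree. Such criteria do not exist either.

\begin{Tm}\label{TmFix}
There are fixed rational functions $b_0,b_1,b_2\in\BQ(x,y)$ with the
following properties. For all rational $\la,\mu\in[-1,1]$, the symbol
\begin{equation}\label{U5}
a_{\la,\mu}=(b_0+\la b_1+\mu b_2)^{-1}
\end{equation}
is admissible and $T(a_{\la,\mu})$ is Fredholm. No algorithm decides,
given $\la$ and $\mu$, whether $T(a_{\la,\mu})$ is invertible or,
equivalently, whether $\{T_n(a_{\la,\mu})\}$ is stable.
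\end{Tm}

\begin{proof}
Step 1. Let $\varepsilon(1),\varepsilon(2),\ldots$ be a computable
enumeration, without repetitions, of an undecidable set
$\cle\subset\BN$. Put
\begin{equation}\label{U6}
\pi_t(\la)=\prod_{1\le k\le t,\ k\ne\varepsilon(t)}(\la-2^{-k}).
\end{equation}
We shall construct a regular graph for which
\begin{equation}\label{U7}
\rho=\frac\delta6\Big(\sum_{t\ge1}C_t\,\pi_t(\la)-\mu\Big),
\end{equation}
where $\{C_t\}$ is a computable sequence of rational numbers, which
does not depend on $\la$ and $\mu$, and $0<C_t\le\delta^t$.

Form an infinite word in the letters $\mathsf A,\mathsf B,\mathsf C$ in
stages $t=1,2,\ldots\,$. The stage $t$ consists of the words
$\mathsf A\mathsf B^k$ for $1\le k\le t$, $k\ne\varepsilon(t)$, in the
increasing order of $k$, followed by one letter $\mathsf C$. This
infinite word is computable. Hence, there is a register machine with
three instructions marked by $\mathsf A$, $\mathsf B$ and $\mathsf C$
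which, started with zero registers, never halts and visits the marked
instructions in the order prescribed by the word. (The machine computes
the next letter, jumps to the corresponding instruction, and repeats.)
Let $z_0$ be the number \eqref{U3} of its initial configuration.

Attach a matrix $W=\{W_{\be'\be}\}_{\be',\be=0}^1$ to each instruction.
For the instructions marked by $\mathsf A$ and $\mathsf B$, take
\[
W_{\mathsf A}=\begin{bmatrix}\la&\la\\-1&-1\end{bmatrix},\qquad
W_{\mathsf B}=\begin{bmatrix}1&0\\0&1/2\end{bmatrix},
\]
and for all the others take $W=I$. Then
\begin{equation}\label{U8}
\begin{bmatrix}1&1\end{bmatrix}W_{\mathsf B}^{\,k}W_{\mathsf A}
=(\la-2^{-k})\begin{bmatrix}1&1\end{bmatrix}.
\end{equation}

Step 2. Represent each configuration $z$ by the two vertices $2z$ and
$2z+1$. Introduce the following edges, where $\be,\be'\in\{0,1\}$.
\begin{itemize}
\item For each step $z\to z'$ of the machine, take the edges
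$2z+\be\to2z'+\be'$ of the weights $6^{\be-1}W_{\be'\be}$. Here $W$ is
the matrix attached to the instruction of $z$.
\item For each $z$ whose instruction is marked by $\mathsf C$, take in
addition the edges $2z+\be\to1$ of the weights $6^{\be-1}$.
\item Take the edge $1\to2z_0$ of weight $1$ and the loop $1\to1$ of
weight $-\mu$.
\end{itemize}
By \eqref{U4}, this graph is regular for rational $\la,\mu\in[-1,1]$.
Its division into parts is fixed, and its weights are affine in $\la$
and $\mu$. According to \eqref{I3}, its symbol has the form \eqref{U5}.

Let us evaluate \eqref{G10}. The loop contributes $-\delta\mu/6$. Every
other path in \eqref{G10} goes from $1$ to $2z_0$, follows the run of
the machine up to the letter $\mathsf C$ of some stage $t$, and then
returns to $1$. Its first edge gives the factor $\delta/6$. An edge
from $2z+\be$ gives the factor
\[
\delta\,6^{-2z-\be}\,6^{\be-1}=\delta\,6^{-2z-1},
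\]
multiplied by $W_{\be'\be}$ unless this edge is the last one. Let $C_t$
be the product of the numbers $\delta\,6^{-2z-1}$ over the
configurations of the run, from $z_0$ to the letter $\mathsf C$ of the
stage $t$ inclusive. The summation over the indices $\be$ multiplies
the matrices $W$ along the run, applies their product to the column
with the entries $1,0$, and adds the two entries of the result. By
\eqref{U8}, the outcome is $\pi_t(\la)$. This proves \eqref{U7}, and
the numbers $C_t$ have the required properties.

Step 3. Given $N\in\BN$, compute the rational numbers
\[
\la_N=2^{-N},\qquad \mu_N=\sum_{t<N}C_t\,\pi_t(\la_N).
\]
We have $|\pi_t(\la_N)|\le1$, and so $|\mu_N|\le\delta/(1-\delta)<1$.
For $t\ge N$, formula \eqref{U6} shows that $\pi_t(\la_N)\ne0$ if and
only if $\varepsilon(t)=N$. This happens for at most one $t$. By
\eqref{U7} and Proposition \ref{PnGraph}, the operator
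$T(a_{\la_N,\mu_N})$ is invertible if and only if $\varepsilon(t)=N$
for some $t\ge N$. The values $t<N$ can be inspected directly. Hence,
an algorithm for the invertibility of $T(a_{\la,\mu})$ would decide
$\cle$.
\end{proof}

\begin{Rk}\label{RkOne}
One parameter would not suffice. Suppose that Fredholm operators of
index zero depend analytically on a parameter in a neighbourhood of a
compact interval. By the analytic Fredholm theorem, they fail to be
invertible either on the whole interval or on a finite subset of it.
In both cases, the set of the corresponding rational points is
decidable.
\end{Rk}

\paragraph{3.}
Theorem \ref{TmMain} also rules out general a priori estimates.

\begin{Cy}\label{CyBound}
No computable function of an admissible symbol $a$ bounds
$\|T(a)^{-1}\|$ for all those $a$ for which $T(a)$ is invertible. No
computable function of $a$ bounds the least $n$ with $\det T_n(a)\ne0$
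for all those $a$ for which $\{T_n(a)\}$ is stable.
\end{Cy}

\begin{proof}
Let $\cle$ be undecidable, and let $B_N\in\BN$ be the value of the
supposed bound at $a_N$. In the first case, the infimum of
$\|T(a_N)u\|$ over unit vectors $u$ is at least $1/B_N$ for $N\in\cle$
and equals zero for $N\notin\cle$. Lemma \ref{LaComp} distinguishes
these possibilities.

In the second case, $N\in\cle$ if and only if $\det T_n(a_N)\ne0$ for
some $n\le B_N$. These determinants can be calculated exactly. Indeed,
by \eqref{U2} their entries are rational numbers, which are obtained by
expanding $q/h$ in powers of $X$ and $Y$.
\end{proof}

The denominator of the symbol may be removed at the cost of passing to
$2\times2$ matrices. For a matrix symbol, the operator $T$ is formed
entrywise.

\begin{Cy}\label{CyPol}
The invertibility of a quarter-plane Toeplitz operator is undecidable
for upper triangular $2\times2$ symbols whose entries are Laurent
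polynomials over $\BQ$.
\end{Cy}

\begin{proof}
Write $a_N$ in the form \eqref{U2}, and use the notation from the proof
of Proposition \ref{PnRed} with $n=\infty$. Then
\[
T\left(\begin{bmatrix}(Y-x)q&-h\\0&Y^{-1}\end{bmatrix}\right)
=\begin{bmatrix}T(q)V&-T(h)\\0&S\end{bmatrix}.
\]
The entry $-T(h)$ is invertible. By \eqref{G4}, its Schur complement
equals $S\,T(h)^{-1}T(q)V=SD^{-1}V=T(a_N)$.
\end{proof}

We conclude with the Wiener--Hopf integral equation
\begin{equation}\label{U9}
f(s)+\int_{\BR_+^2}k(s-t)f(t)\,dt=\varphi(s)\qquad(s\in\BR_+^2).
\end{equation}
Its kernel $k$ will be specified by the Fourier transform
$\wh k(\eta)=\int k(t)e^{\I\eta\cdot t}\,dt$.

\begin{Cy}\label{CyWH}
No algorithm decides whether \eqref{U9} is uniquely solvable in
$L^2(\BR_+^2)$ for every $\varphi\in L^2(\BR_+^2)$, given a scalar
kernel $k\in L^1(\BR^2)$ whose Fourier transform is a rational function
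with coefficients in $\BQ(\I)$.
\end{Cy}

\begin{proof}
Let $a=a_N=p/d$, and set
\[
b(x,y)=\frac{a(1,1)\,a(x,y)}{a(x,1)\,a(1,y)}=b_-\,a\,b_+,\qquad
b_-=a(1,1)\frac{d(x,1)}{p(1,y)},\quad b_+=\frac{d(1,y)}{p(x,1)}.
\]
Here $b_-^{\pm1}\in\clw_{--}$ and $b_+^{\pm1}\in\clw_{++}$. Hence,
$T(b)=T(b_-)T(a)T(b_+)$, and the outer factors are invertible.

Put $\psi(\eta)=(\eta-\I)/(\eta+\I)$ for $\eta\in\BR$. Up to a constant
factor, the map $u\mapsto(\eta+\I)^{-1}u(\psi(\eta))$ is unitary from
$L^2(\BT)$ onto $L^2(\BR)$. It takes the Hardy space of the disk onto
the Fourier image of $L^2(\BR_+)$. Applying this map in each variable,
we see that $T(b)$ is unitarily equivalent to the Wiener--Hopf operator
on $\BR_+^2$ with the rational symbol $b(\psi(\eta_1),\psi(\eta_2))$.

It remains to represent this symbol as $1+\wh k$ with
$k\in L^1(\BR^2)$. Since $b(x,1)=b(1,y)=1$, we have
\[
b(x,y)-1=\sum b_{ij}(x^i-1)(y^j-1).
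\]
The Fourier coefficients $b_{ij}$ decay exponentially, because $b$ is
analytic near $\BT^2$. On the real line,
$|\psi^i-1|\le|i|\,|\psi-1|$ and $|(\psi^i)'|=|i|\,|\psi'|$, where
$\psi-1$ and $\psi'$ belong to $L^2(\BR)$. By the Plancherel theorem
and the Cauchy--Schwarz inequality, $\psi^i-1$ is the Fourier transform
of a function $\phi_i$ with $\|\phi_i\|_{L^1}=O(|i|)$. Therefore, the
series $k(t_1,t_2)=\sum b_{ij}\phi_i(t_1)\phi_j(t_2)$ converges in
$L^1(\BR^2)$ and gives the required kernel. The corresponding equation
\eqref{U9} is uniquely solvable for every $\varphi$ if and only if
$N\in\cle$.
\end{proof}

\appendix
\section{Auxiliary results}\label{App}

The statements below are known in essence. Lemma \ref{LaLoc} is a case
of the localisation of lower norms (see \cite{LiS}), and Lemma
\ref{LaStab} is the sufficiency part of Kozak's theorem \cite{Koz}. We
include short proofs for completeness.

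\begin{Nn}\label{NnA}
For $\Om\subset\BZ^2$, let $T_\Om(a)$ be the compression to
$\ell^2(\Om)$ of the convolution with $\{a_{ij}\}$. Denote by
$\sigma_\Om(a)$ the infimum of $\|T_\Om(a)u\|$ over the unit vectors
$u\in\ell^2(\Om)$. An $m$-window is a translate of
$\{0,\ldots,m-1\}^2$. The same infimum over the unit vectors supported
in some $m$-window is denoted by $\sigma_\Om^{(m)}(a)$.
\end{Nn}

Clearly,
\begin{equation}\label{A1}
|\sigma_\Om(a)-\sigma_\Om(b)|\le\max_{\BT^2}|a-b| .
\end{equation}

\begin{La}\label{LaLoc}
Let $b$ be a Laurent polynomial whose exponents do not exceed $r$ in
modulus. Then, for every nonempty $\Om$ and every $m\in\BN$,
\begin{equation}\label{A2}
\sigma_\Om(b)\le\sigma_\Om^{(m)}(b)\le
\sigma_\Om(b)+2\|b\|_{\clw}\sqrt{r/m}.
\end{equation}
\end{La}

\begin{proof}
Only the second inequality needs a proof. Let $\chi$ run over the
indicator functions of all the $m$-windows. Then
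$\sum_\chi\|\chi u\|^2=m^2\|u\|^2$. If the coordinates of two lattice
points differ by at most $r$, then at most $4rm$ windows contain
exactly one of these points. Hence, for each shift $U$ which occurs in
$b$,
\[
\sum_\chi\|(U\chi-\chi U)u\|^2\le4rm\|u\|^2 .
\]
For a unit vector $u\in\ell^2(\Om)$, Minkowski's inequality now gives
\[
\Big(\sum_\chi\|T_\Om(b)\chi u\|^2\Big)^{1/2}
\le m\|T_\Om(b)u\|+2\sqrt{rm}\,\|b\|_{\clw}.
\]
So there is a window with $\chi u\ne0$ and
\[
\|T_\Om(b)\chi u\|\le
\big(\|T_\Om(b)u\|+2\|b\|_{\clw}\sqrt{r/m}\,\big)\|\chi u\| .
\]
Taking the infimum over $u$, we obtain \eqref{A2}.
\end{proof}

\begin{La}\label{LaStab}
Let $a$ be continuous, and let $T_\Om(a)$ be invertible for each of the
four quadrants $\Om$ of $\BZ^2$. Then $\{T_n(a)\}$ is stable.
\end{La}

\begin{proof}
Let $\sigma>0$ be the least of the four numbers $\sigma_\Om(a)$. Choose
a Laurent polynomial $b$ with $\max|a-b|\le\sigma/4$. Then choose $m$
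so that the last term in \eqref{A2} is at most $\sigma/4$. Let $n>m+2r$
and $Q=\{0,\ldots,n-1\}^2$.

Suppose that $u\in\ell^2(Q)$ is supported in an $m$-window. Then $u$
and $bu$ are supported in one $(m+2r)$-window. Inside this larger
window, $Q$ coincides with a translate $\Om'$ of one of the quadrants.
By \eqref{A1},
\[
\|T_Q(b)u\|=\|T_{\Om'}(b)u\|\ge\tfrac34\sigma\|u\| .
\]
Now \eqref{A2} gives $\sigma_Q(b)\ge\sigma/2$, and \eqref{A1} gives
$\sigma_Q(a)\ge\sigma/4$. Thus, the square matrix $T_n(a)=T_Q(a)$ is
invertible and $\|T_n(a)^{-1}\|\le4/\sigma$.
\end{proof}

\begin{La}\label{LaComp}
Let $\Om=\BZ_+^2$. Given an admissible symbol $a$, one can compute
$\sigma_\Om(a)$ with any prescribed accuracy.
\end{La}

\begin{proof}
Let $\epsilon>0$ be rational. A Laurent polynomial $b$ over $\BQ$ with
$\max|a-b|<\epsilon$ exists, because $a$ is continuous and its Fourier
coefficients are real. It can be found by enumeration, since the
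inequality is decidable by Tarski's procedure for the real field.
Choose $m$ so that the last term in \eqref{A2} is less than $\epsilon$.
Then $\sigma_\Om^{(m)}(b)$ differs from $\sigma_\Om(a)$ by less than
$2\epsilon$.

In the definition of $\sigma_\Om^{(m)}(b)$, it suffices to use the
windows contained in $\Om$. If the distance from such a window to a
side of $\Om$ exceeds $r$, a shift of $u$ by one step towards this side
does not change $\|T(b)u\|$. Hence, only the windows in
$\{0,\ldots,m+r-1\}^2$ are needed. So $\sigma_\Om^{(m)}(b)$ is the
minimum of the least singular values of finitely many explicit rational
matrices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK}
\textit{H. Bart, I. Gohberg} and \textit{M.A. Kaashoek}, The coupling
method for solving integral equations, in: Operator Theory Adv. Appl.
\textbf{12}, Birkh\"auser, Basel 1984, 39--73.

\bibitem{Bax}
\textit{G. Baxter}, A norm inequality for a ``finite-section''
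Wiener--Hopf equation, Illinois J. Math. \textbf{7} (1963), 97--103.

\bibitem{BoeS}
\textit{A. B\"ottcher} and \textit{B. Silbermann}, Analysis of Toeplitz
operators, second edition, Springer-Verlag, Berlin 2006.

\bibitem{Con}
\textit{J.H. Conway}, Unpredictable iterations, in: Proceedings of the
1972 Number Theory Conference, Univ. Colorado, Boulder 1972, 49--52.

\bibitem{CPW}
\textit{T.S. Cubitt, D. P\'erez-Garc\'{\i}a} and \textit{M.M. Wolf},
Undecidability of the spectral gap, Nature \textbf{528} (2015),
207--211.

\bibitem{DH}
\textit{R.G. Douglas} and \textit{R. Howe}, On the $C^*$-algebra of
Toeplitz operators on the quarter-plane, Trans. Amer. Math. Soc.
\textbf{158} (1971), 203--217.

\bibitem{Gam}
\textit{D. Gamarnik}, On deciding stability of constrained homogeneous
random walks and queueing systems, Math. Oper. Res. \textbf{27} (2002),
272--293.

\bibitem{GoF}
\textit{I.C. Gohberg} and \textit{I.A. Fel'dman}, Convolution equations
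and projection methods for their solution, Amer. Math. Soc.,
Providence 1974.

\bibitem{GoS}
\textit{I.C. Gohberg} and \textit{A.A. Semencul}, The inversion of
finite Toeplitz matrices and their continual analogues (Russian), Mat.
Issled. \textbf{7} (1972), no. 2, 201--223.

\bibitem{KMS}
\textit{H. Khalil, B. Mourrain} and \textit{M. Schatzman}, Toeplitz and
Toeplitz-block-Toeplitz matrices and their correlation with syzygies of
polynomials, arXiv:0903.1244.

\bibitem{Koz}
\textit{A.V. Kozak}, A local principle in the theory of projection
methods, Soviet Math. Dokl. \textbf{14} (1973), 1580--1583.

\bibitem{Kre}
\textit{M.G. Krein}, Integral equations on the half-line with a kernel
depending on the difference of the arguments, Amer. Math. Soc. Transl.
(2) \textbf{22} (1962), 163--288.

\bibitem{LiS}
\textit{M. Lindner} and \textit{M. Seidel}, An affirmative answer to a
core issue on limit operators, J. Funct. Anal. \textbf{267} (2014),
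901--917.

\bibitem{Mal}
\textit{V.A. Malyshev}, Wiener--Hopf equations in a quadrant of the
plane, discrete groups, and automorphic functions, Math. USSR-Sb.
\textbf{13} (1971), 491--516.

\bibitem{Min}
\textit{M.L. Minsky}, Computation: finite and infinite machines,
Prentice-Hall, Englewood Cliffs 1967.

\bibitem{Osh}
\textit{S.J. Osher}, On certain Toeplitz operators in two variables,
Pacific J. Math. \textbf{34} (1970), 123--129.

\bibitem{RoSa}
\textit{I. Roitberg} and \textit{A.L. Sakhnovich}, On the inversion of
the block double-structured and of the triple-structured Toeplitz
matrices and on the corresponding reflection coefficients, Linear
Algebra Appl. \textbf{610} (2021), 506--528.

\bibitem{SaA}
\textit{A.L. Sakhnovich}, Inversion of the Toeplitz-block Toeplitz
matrices and the structure of the corresponding inverse matrices,
arXiv:1704.02267.

\bibitem{Sim}
\textit{I.B. Simonenko}, Operators of convolution type in cones, Math.
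USSR-Sb. \textbf{3} (1967), 279--293.

\bibitem{Str}
\textit{G. Strang}, Toeplitz operators in a quarter-plane, Bull. Amer.
Math. Soc. \textbf{76} (1970), 1303--1307.

\end{thebibliography}
\end{document}
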